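\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}{Problem}
\numberwithin{equation}{section}

\DeclareMathOperator{\DP}{DP}
\DeclareMathOperator{\OP}{OP}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Des}{Des}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bT}{\mathbf{T}}

\title{A Kra\'skiewicz--Weyman Theorem for Spin Representations of Symmetric and Alternating Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

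\begin{document}
\maketitle

\begin{abstract}
We give a positive combinatorial rule for the characteristic polynomial of every element of the double covers $\tilde S_n$ and $\tilde A_n$ in every irreducible complex spin representation. The eigenvalues are read off from a statistic on marked shifted tableaux. This solves a problem of Prasad, Velmurugan and Staroletov. We also construct a graded version of the regular spin representation, for which we prove analogues of the theorems of Chevalley and Springer.
\end{abstract}

\section{Introduction}

Let $G$ be a double cover of a symmetric or an alternating group. Our main results (Theorems~\ref{thm:main} and~\ref{thm:halves}) list the eigenvalues, with their multiplicities, of every element of $G$ in every irreducible complex spin representation. The list is indexed by shifted tableaux and involves no cancellation.

For $S_n$ itself such a description is classical. Kra\'skiewicz and Weyman~\cite{KW} proved that the eigenvalues of an $n$-cycle on a Specht module are the numbers $\exp(2\pi\ii\operatorname{maj}(T)/n)$, where $T$ runs over the standard tableaux of the given shape. Stembridge~\cite{SteEig} extended this to all permutations, and the alternating groups were treated in~\cite{APV}. These formulas are the background to the work of Swanson~\cite{Swanson} and Staroletov~\cite{Staroletov} on the minimal polynomial problem of Tiep and Zalesskii~\cite{TZ}.

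For the double covers, Prasad, Velmurugan and Staroletov~\cite{PVS} recently determined which eigenvalues occur, by induction from cases checked by computer. They left the multiplicities open, asking the following.

\begin{problem}[{\cite[Problem 2]{PVS}}]\label{prob}
Describe the eigenvalue multiplicities in irreducible spin representations of $\tilde S_n$ by a statistic on shifted tableaux.
\end{problem}

The closest earlier results are the spin fake degrees and spin Kostka polynomials of Wan and Wang~\cite{WW1,WW2}. Through Springer's theory~\cite{Springer}, the spin fake degrees describe the eigenvalues of an $n$-cycle on the \emph{tensor product} of a spin representation with the basic spin representation. To remove the second factor one has to divide by a product of about $n/2$ binomials $1+q^s$, and positivity is then no longer visible. We avoid the division by grouping the entries of a tableau in pairs.

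We use the notation of~\cite{PVS} and assume $n\ge2$. The group $\tilde S_n$ is generated by a central involution $-1$ and elements $t_1,\dots,t_{n-1}$ with $t_j^2=(t_jt_{j+1})^3=(t_jt_k)^2=-1$ for $|j-k|\ge2$. For a partition $\alpha=(\alpha_1,\dots,\alpha_l)$ of $n$, let $\sigma_\alpha$ be the product $t_1t_2\cdots t_{n-1}$ with the factors $t_{\alpha_1+\dots+\alpha_j}$ omitted. Every element of cycle type $\alpha$ is conjugate to $\pm\sigma_\alpha$.

Let $\DP_n$ be the set of strict partitions of $n$, and let $\DP_n^+$ and $\DP_n^-$ consist of those with $n-\ell(\lambda)$ even and odd, respectively. Each $\lambda\in\DP_n^+$ labels one irreducible spin representation $W_\lambda$ of $\tilde S_n$, and $W_\lambda$ splits on $\tilde A_n$ as $V_\lambda^+\oplus V_\lambda^-$. Each $\lambda\in\DP_n^-$ labels two irreducible spin representations $V_\lambda^\pm$ of $\tilde S_n$, which have the same irreducible restriction to $\tilde A_n$. In that case we put $W_\lambda=V_\lambda^+\oplus V_\lambda^-$. This accounts for all irreducible spin representations of both groups.

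A \emph{marked tableau} is a standard shifted tableau in which some entries off the main diagonal are marked. If the entry $s$ is in row $i$ and column $j$, its \emph{signed content} $c_s$ is $j-i$ when $s$ is unmarked, and $i-j$ when $s$ is marked. We write $[\,\cdot\,]$ for the truth value, $0$ or $1$, of a statement.

\begin{definition}\label{def:ind}
Let $T$ be a marked tableau with $a$ entries, and let $m=\lfloor a/2\rfloor$. Cut the last $2m$ letters of the word $c_1c_2\cdots c_a$ into consecutive pairs $b_1,\dots,b_m$. If $a$ is odd, put also $b_0=(c_1,c_1)$. We call $T$ \emph{paired} if each of $b_1,\dots,b_m$ is increasing. The \emph{index} of a paired tableau is
\[
\ind(T)=\sum_i(m-i)\,H(b_i,b_{i+1}),\qquad
H\bigl((x,y),(x',y')\bigr)=[y\ge x']+[x\ge x'\text{ and }y\ge y'],
\]
where $1\le i<m$ if $a$ is even, and $0\le i<m$ if $a$ is odd.
\end{definition}

Let $T$ be a standard shifted tableau of shape $\lambda\in\DP_n$. Cut it into skew tableaux containing the first $\alpha_1$ entries, the next $\alpha_2$ entries, and so on. Rectify each piece by shifted jeu de taquin, and renumber its entries from $1$. An \emph{$\alpha$-tableau} $\bT=(T;T_1,\dots,T_l)$ of shape $\lambda$ consists of such a $T$ together with a paired marking $T_j$ of each rectified piece.

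Let $L(\bT)$ be the total number of rows of $T_1,\dots,T_l$. Let $e$ be the number of even parts of $\alpha$, and put $\delta=\min(e,1)$ and $\kappa_j=\lfloor(\alpha_j-1)/2\rfloor$. Define
\begin{gather*}
\xi_\alpha=\ii^{e(e+1)/2}\exp\Bigl(-\pi\ii\sum_j\frac{\kappa_j(\kappa_j+1)}{2\alpha_j}\Bigr),\qquad
\xi(\bT)=\xi_\alpha\exp\Bigl(2\pi\ii\sum_j\frac{\ind(T_j)}{\alpha_j}\Bigr),\\
w(\bT)=L(\bT)+\Bigl\lceil\frac{e-l-\ell(\lambda)}2\Bigr\rceil-\delta .
\end{gather*}
The integer $w(\bT)$ is always nonnegative. We can now state the solution of Problem~\ref{prob}.

\begin{theorem}\label{thm:main}
Let $\lambda\in\DP_n$ and $\alpha\vdash n$. The characteristic polynomial of $\sigma_\alpha$ on $W_\lambda$ is
\[
\prod_{\bT}\bigl(x-\xi(\bT)\bigr)^{2^{w(\bT)}}\quad\text{if }e=0,\qquad
\prod_{\bT}\bigl(x^2-\xi(\bT)^2\bigr)^{2^{w(\bT)}}\quad\text{if }e>0,
\]
where $\bT$ runs over the $\alpha$-tableaux of shape $\lambda$.
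\end{theorem}

The next theorem treats the summands $V_\lambda^\pm$, and so covers all remaining irreducible spin representations of $\tilde S_n$ and $\tilde A_n$. Call $\bT$ \emph{special} if $\alpha=\lambda$ and $T$ is filled with $1,\dots,n$ row by row. Let $s(\bT)$ be the number of marked entries of $T_1,\dots,T_l$.

\begin{theorem}\label{thm:halves}
Let $\lambda\in\DP_n$ and $\alpha\vdash n$, with $\sigma_\alpha\in\tilde A_n$ if $\lambda\in\DP_n^+$.
\begin{enumerate}
\item If $\alpha\ne\lambda$, the characteristic polynomial of $\sigma_\alpha$ on each of $V_\lambda^\pm$ is the monic square root of the polynomial in Theorem~\ref{thm:main}.
\item If $\alpha=\lambda$, then, up to interchanging $V_\lambda^+$ and $V_\lambda^-$, the characteristic polynomial of $\sigma_\alpha$ on $V_\lambda^\pm$ is obtained as follows. Each non-special $\bT$ contributes its factor from Theorem~\ref{thm:main} with the exponent halved. The special $\bT$ contribute
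\[
\prod_{(-1)^{s(\bT)}=\pm1}\bigl(x-\xi(\bT)\bigr)\quad\text{if }e=0,\qquad
\prod_{\bT}\bigl(x\mp(-1)^{s(\bT)}\xi(\bT)\bigr)^{2^{w(\bT)}}\quad\text{if }e>0.
\]
\end{enumerate}
\end{theorem}

For a cycle of odd length, the rule has the same form as the Kra\'skiewicz--Weyman theorem.

\begin{corollary}
Let $n$ be odd, and let $V$ be an irreducible spin representation of $\tilde S_n$ labelled by $\lambda$. The multiplicity of $\xi_{(n)}\exp(2\pi\ii r/n)$ as an eigenvalue of $\sigma_{(n)}$ on $V$ is $2^{\lfloor(\ell(\lambda)-1)/2\rfloor}$ times the number of paired tableaux $T$ of shape $\lambda$ with $\ind(T)\equiv r\pmod n$.
\end{corollary}

\begin{example}
There are six paired tableaux of shape $(4,1)$. Writing $\bar c$ for $-c$, their signed contents and indices are
\[
\begin{array}{c|cccccc}
c_1\cdots c_5&01203&012\bar30&0\bar1203&0\bar12\bar30&0\bar1023&0\bar10\bar23\\ \hline
\ind&1&2&3&4&4&5
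\end{array}
\]
Since $\xi_{(5)}=\exp(-3\pi\ii/5)$, the characteristic polynomial of $\sigma_{(5)}$ on $V_{(4,1)}^\pm$ is $(x^5+1)(x+1)$. For $\lambda=\alpha=(3,2)$ there are two special $\alpha$-tableaux and one other, and Theorem~\ref{thm:halves} gives $(x^2+1)(x^2\mp\sqrt3x+1)$. This agrees with \cite[Table 1]{PVS}.
\end{example}

The Kra\'skiewicz--Weyman theorem also has an algebraic side, which concerns the coinvariant algebra, and this too has a spin analogue. Let $U$ be an irreducible module for the Clifford algebra on anticommuting generators $\gamma_1,\dots,\gamma_n$ with $\gamma_j^2=1$. Let $\tilde S_n$ act on $U$ by $t_j\mapsto\ii(\gamma_j-\gamma_{j+1})/\sqrt2$, and diagonally on $M=U\otimes\C[x_1,\dots,x_n]$. Consider the operators $p_r=\sum_jx_j^r$ and $D_r=\sum_j\gamma_j\otimes x_j^r$ on $M$. Put $(\theta_i,d_i)=(p_i,i)$ for odd $i$, and $(\theta_i,d_i)=(D_{i/2},i/2)$ for even $i$. Define
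\[
N_n=M/(\theta_1M+\dots+\theta_nM).
\]

\begin{theorem}\label{thm:coinv}
The graded $\tilde S_n$-module $N_n$ has dimension $n!$ and affords the regular spin representation. Let $V$ be an irreducible spin representation of $\tilde S_n$ labelled by $\lambda$.
\begin{enumerate}
\item The graded multiplicity of $V$ in $N_n$ is
\[
F_\lambda(q)=2^{\lfloor(n-\ell(\lambda))/2\rfloor-\lceil n/2\rceil}\,q^{\sum_j(j-1)\lambda_j}\prod_{i=1}^n(1-q^{d_i})\prod_{u}\frac{1+q^{c(u)}}{1-q^{h(u)}},
\]
where $u$ runs over the cells of the shifted diagram of $\lambda$, with contents $c(u)$ and bar lengths $h(u)$.
\item Let $j$ run over the degrees in which $V$ occurs in $N_n$, counted with multiplicity. If $n$ is odd, the eigenvalues of $\sigma_{(n)}$ on $V$ are the numbers $\xi_{(n)}^{-1}\exp(2\pi\ii j/n)$. If $n$ is even, its eigenvalues on $V\oplus(\sgn\otimes V)$ are these numbers and their negatives.
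\end{enumerate}
\end{theorem}

The plan of the paper is the following. Section~\ref{sec:prelim} recalls the spin characters. Section~\ref{sec:insertion} translates the index into a statistic on words, and Section~\ref{sec:roots} evaluates its generating function at roots of unity. For even length this evaluation follows from known results on Hall--Littlewood functions. The main difficulty is odd length, which is resolved by doubling the first letter. Sections~\ref{sec:main}, \ref{sec:halves} and~\ref{sec:coinv} prove the three theorems. Section~\ref{sec:concl} addresses the other questions on double covers raised in~\cite{PVS}. No computer calculation is used.

\section{Spin Characters and Schur $Q$-Functions}\label{sec:prelim}

\subsection{Character Values}

We use the notation of \cite{Mac} for symmetric functions. In particular $Q_\lambda=2^{\ell(\lambda)}P_\lambda$ are the Schur $Q$-functions. Let $\OP_n$ be the set of partitions of $n$ into odd parts. For $\rho\in\OP_n$, define integers $X^\lambda_\rho$ by the equivalent formulas
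\[
p_\rho=\sum_{\lambda\in\DP_n}X_\rho^\lambda P_\lambda,\qquad
Q_\lambda=\sum_{\rho\in\OP_n}2^{\ell(\rho)}z_\rho^{-1}X_\rho^\lambda\,p_\rho .
\]
The following facts are due to Schur~\cite{Schur}; see \cite[Section 7]{SteShift}. The module $U$ has dimension $2^{\lfloor n/2\rfloor}$ and is isomorphic to $W_{(n)}$. The character of $W_\lambda$ vanishes on elements whose cycle type is not in $\OP_n$. If $g$ has cycle type $\rho\in\OP_n$, then
\begin{equation}\label{eq:schur}
\tr(\sigma_\rho,U)=2^{\lfloor\ell(\rho)/2\rfloor},\qquad
\tr(g,W_\lambda)=2^{\lceil(n-\ell(\lambda))/2\rceil-\lfloor n/2\rfloor}\,X_\rho^\lambda\,\tr(g,U).
\end{equation}
The difference $\Delta_\lambda$ of the characters of $V_\lambda^+$ and $V_\lambda^-$ vanishes on elements whose cycle type is not $\lambda$, and
\begin{equation}\label{eq:delta}
\Delta_\lambda(\sigma_\lambda)=\pm\ii^{\lceil(n-\ell(\lambda))/2\rceil}\cdot
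\begin{cases}\sqrt{\lambda_1\lambda_2\cdots}&\text{if }\lambda\in\DP_n^+,\\[2pt]
\sqrt{2\lambda_1\lambda_2\cdots}&\text{if }\lambda\in\DP_n^-.\end{cases}
\end{equation}

\subsection{The Basic Spin Representation}

For a strict partition $\mu$, let
\[
R_\mu(t)=\sum_Tt^{\ind(T)},
\]
summed over the paired tableaux of shape $\mu$. In a paired tableau with one row, the second entry of each pair is unmarked. The first entry may be marked or not, unless it is the entry $1$. Moreover $H(b_i,b_{i+1})$ is $1$ if the first entry of $b_{i+1}$ is marked, and $0$ otherwise. Hence
\begin{equation}\label{eq:row}
R_{(a)}(t)=\prod_{s=1}^{\lfloor(a-1)/2\rfloor}(1+t^s),
\end{equation}
and each mark accounts for the choice of one term $t^s$.

\begin{lemma}\label{lem:basic}
Let $K=\sum_j\kappa_j=(n-l-e)/2$. For an integer $r$, put $\zeta_j=\exp(2\pi\ii r/\alpha_j)$. Then
\[
\tr(\sigma_\alpha^r,U)=2^{\lfloor n/2\rfloor-K-\delta}\,\xi_\alpha^r\,\bigl(1+(-1)^r\bigr)^\delta\prod_jR_{(\alpha_j)}(\zeta_j),
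\]
where the factor $(1+(-1)^r)^\delta$ is omitted if $\delta=0$.
\end{lemma}

\begin{proof}
The elements $\ii u$, for real unit vectors $u$ in the span of the $\gamma_j$, generate a double cover of $O(n)$. This group contains the image of $\tilde S_n$, and $\ii u$ lies over the reflection in $u$. The permutation matrix of $\sigma_\alpha$ is the product of rotations through $2\pi s/\alpha_j$, for $1\le s\le\kappa_j$, and of reflections in $e$ unit vectors $u_1,\dots,u_e$. All the planes and vectors involved are mutually orthogonal. Therefore $\sigma_\alpha$ acts as
\[
\pm y\prod_j\prod_{s=1}^{\kappa_j}\Bigl(\cos\frac{\pi s}{\alpha_j}+y_{j,s}\sin\frac{\pi s}{\alpha_j}\Bigr),\qquad y=(\ii u_1)\cdots(\ii u_e),
\]
where $y_{j,s}$ is the product of an orthonormal basis of the corresponding plane.

The elements $y$ and $y_{j,s}$ commute, with $y_{j,s}^2=-1$ and $y^2=(-1)^{e(e+1)/2}$. A product of between $1$ and $n-1$ orthonormal vectors has trace zero on $U$. So the $K$ elements $y_{j,s}$, together with $y$ if $e>0$, have $2^{K+\delta}$ joint eigenspaces of equal dimension. If $e>0$, the sign in front is immaterial. If $e=0$, it is $+$, because $\tr(\sigma_\alpha,U)>0$ by~\eqref{eq:schur}. The factor indexed by $(j,s)$ has eigenvalues $\exp(\pm\pi\ii s/\alpha_j)$, so the formula follows from~\eqref{eq:row}.
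\end{proof}

\subsection{The Shifted Littlewood--Richardson Rule}

We need the following form of the rule \cite{Worley,Sagan,SteShift}. Fix standard shifted tableaux of shapes $\mu^1,\dots,\mu^l$, where $|\mu^j|=\alpha_j$. The number of standard shifted tableaux of shape $\lambda$ whose pieces rectify to the given ones is the coefficient $f^\lambda_{\mu^1,\dots,\mu^l}$ of $P_\lambda$ in $P_{\mu^1}\cdots P_{\mu^l}$.

This coefficient vanishes unless $\ell(\lambda)\le\sum_j\ell(\mu^j)$, since the diagonal cells of a shifted Littlewood--Richardson tableau carry distinct letters. Thus $L(\bT)\ge\max(l,\ell(\lambda))$, and so $w(\bT)\ge\lceil e/2\rceil-\delta\ge0$.

Also $f^\lambda_{(\lambda_1),\dots,(\lambda_l)}=1$. Hence, when $\alpha=\lambda$, the special $\alpha$-tableaux are exactly those with $L(\bT)=l$. They have $w(\bT)=\lceil e/2\rceil-\delta$, and all the others have $w(\bT)\ge1$.

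\section{Shifted Insertion and Signed Contents}\label{sec:insertion}

\subsection{A Statistic on Words}

Let $v=v_1\cdots v_a$ be a word in the positive integers. Cut it into pairs $b_1,\dots,b_m$ as in Definition~\ref{def:ind}, with $b_0=(v_1,v_1)$ if $a$ is odd. Call $v$ \emph{paired} if these pairs are weakly increasing. For such a word put
\[
E(v)=\sum_i(m-i)E(b_i,b_{i+1}),\qquad
E\bigl((x,y),(x',y')\bigr)=[y>x']+[x>x'\text{ and }y>y'],
\]
with the same range of $i$ as before. The number $E(b,b')$ is the length of the second row of the Schensted tableau of the word $bb'$. Define
\[
Z_a(X;t)=\sum_{v\text{ paired}}t^{E(v)}x_{v_1}\cdots x_{v_a},\qquad Z_0=1.
\]
Being paired and the value of $E$ are both preserved by standardization. Therefore $Z_a$ is quasisymmetric, and
\begin{equation}\label{eq:ZF}
Z_a=\sum_{\pi\in S_a\text{ paired}}t^{E(\pi)}\mathsf F_{\Des(\pi^{-1})},
\end{equation}
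where $\mathsf F_D$ denotes a fundamental quasisymmetric function.

Let $\Theta$ be Stembridge's map, which sends $\mathsf F_D$ to the peak function of the set $\{i\in D: i\ge2,\ i-1\notin D\}$. It is a graded Hopf algebra endomorphism of the quasisymmetric functions, and $\Theta(p_r)=(1-(-1)^r)p_r$; see \cite{SteEnr,ABS}.

Sagan--Worley insertion \cite{Sagan,Worley} is a bijection from $S_a$ to the pairs $(\mathsf P(\pi),\mathsf Q(\pi))$ formed by a standard shifted tableau and a marked tableau of the same shape. An entry of $\mathsf Q(\pi)$ is marked when the corresponding insertion bumps a diagonal entry. The tableau $\mathsf P(\pi)$ has the same peak set as $\pi^{-1}$, and $Q_\mu$ is the sum of the peak functions of the standard shifted tableaux of shape $\mu$ \cite{SteEnr}. So, for every marked tableau $T$ of shape $\mu$,
\begin{equation}\label{eq:SW}
\sum_{\pi:\ \mathsf Q(\pi)=T}\Theta\bigl(\mathsf F_{\Des(\pi^{-1})}\bigr)=Q_\mu .
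\end{equation}

\subsection{Reading the Statistic from the Recording Tableau}

\begin{lemma}\label{lem:link}
Let $\pi\in S_a$, and let $c_1,\dots,c_a$ be the signed contents of $\mathsf Q(\pi)$.
\begin{enumerate}
\item $\pi_j>\pi_{j+1}$ if and only if $c_j>c_{j+1}$.
\item If $\pi_j<\pi_{j+1}$ and $\pi_{j+2}<\pi_{j+3}$, then
\[
E\bigl((\pi_j,\pi_{j+1}),(\pi_{j+2},\pi_{j+3})\bigr)=H\bigl((c_j,c_{j+1}),(c_{j+2},c_{j+3})\bigr).
\]
\item If $\pi_2<\pi_3$, then $E\bigl((\pi_1,\pi_1),(\pi_2,\pi_3)\bigr)=H\bigl((c_1,c_1),(c_2,c_3)\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (3), the patterns $123$, $213$, $312$ of $\pi_1\pi_2\pi_3$ give the signed contents $(0,1,2)$, $(0,-1,2)$, $(0,-1,0)$. Both sides equal $0$, $1$, $2$, respectively.

For (1) and (2), let $\nu(i,j)$ be the shape of the ordinary Schensted tableau of the word $\pi_i\cdots\pi_2\pi_1\,\pi_1\pi_2\cdots\pi_j$. Call an increase of $j$ by one a \emph{right step}, and an increase of $i$ by one a \emph{left step}. Each step adds a cell, and we \emph{label} the step by the content of that cell minus $\frac12$. We use three known facts.
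\begin{enumerate}
\item[(a)] Put $\hat c_j=c_j+\frac12$ if $c_j>0$, and $\hat c_j=c_j-\frac12$ otherwise. The right step from $(j-1,j-1)$ to $(j-1,j)$ has label $\hat c_j$, and the following left step to $(j,j)$ has label $-\hat c_j$. This is Haiman's description \cite[Proposition 6.2]{Haiman} of shifted insertion. The shape $\nu(j,j)$ is the double of the shifted shape formed by the first $j$ entries. Row insertion of $\pi_j$ follows the shifted bumping path, and crosses into the reflected half when a diagonal entry is bumped.
\item[(b)] Interchange two consecutive steps of different kinds in a path. If their labels differ by $1$, the two steps exchange labels. Otherwise each keeps its label. This is the local rule of jeu de taquin \cite[Appendix A1.2]{EC2}, which applies because deleting the first letter of a word changes its recording tableau by a slide.
\item[(c)] Consecutive right steps inserting $\pi_j,\dots,\pi_k$ form a standard skew tableau, whose rectification is the ordinary recording tableau of $\pi_j\cdots\pi_k$.
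\end{enumerate}

Write $u_s=\hat c_{j+s-1}$. These numbers lie in $\frac12+\mathbb Z$ and are never $\frac12$. Put $u^*=\frac12$ if $u=-\frac12$, and $u^*=u$ otherwise.

Start at $(j-1,j-1)$ with the steps right, left, right, which have labels $u_1,-u_1,u_2$. Move the left step to the beginning. By (b), the right steps now have labels $u_1^*,u_2$. By (c), $\pi_j>\pi_{j+1}$ if and only if $u_1^*>u_2$. Since $u_2\ne\frac12$ and $u_2\ne u_1$, this is equivalent to $u_1>u_2$. This proves (1).

In (2), both sides are $0$ if $\pi_{j+1}<\pi_{j+2}$. So assume that $u_1<u_2>u_3<u_4$. Start with the alternating path with labels
\[
u_1,\ -u_1,\ u_2,\ -u_2,\ u_3,\ -u_3,\ u_4 .
\]
Move the first two left steps to the beginning, and the third to the end. By (b), the four right steps acquire the labels
\[
y_1=\begin{cases}-u_2^*&\text{if }|u_1^*+u_2^*|=1,\\u_1^*&\text{otherwise,}\end{cases}\qquad
y_2=u_2^*,\qquad y_3=u_3,\qquad
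y_4=\begin{cases}-u_3&\text{if }|u_3+u_4|=1,\\u_4&\text{otherwise.}\end{cases}
\]
By (c), the left side of (2) equals $2$ exactly when the skew tableau formed by these steps rectifies to the shape $(2,2)$. This happens exactly when $y_1>y_3$ and $y_2>y_4$. It therefore suffices to show that
\begin{equation}\label{eq:compare}
y_1>y_3\iff u_1\ge u_3,\qquad\qquad y_2>y_4\iff u_2\ge u_4 .
\end{equation}
In an ordinary standard tableau, the entries $s$ and $s+2$ lie on different diagonals. In a shifted one, the only diagonal they can share is the main one. Thus $y_s\ne y_{s+2}$, and $u_s=u_{s+2}$ only if both are $-\frac12$.

If $u_1\ne-\frac12$, then $|y_1-u_1|\le1$, and $y_3=u_3$ differs from both $y_1$ and $u_1$. So it lies on the same side of both. If $u_1=-\frac12$, then $u_2\ge\frac32$ and hence $y_1=\frac12$. In either case the first equivalence holds.

If $u_2\ne-\frac12$, then $y_2=u_2$ differs from both $y_4$ and $u_4$, and $|y_4-u_4|\le1$. If $u_2=-\frac12$, then $y_2=\frac12$ and $u_3\le-\frac32$. So either $y_4=u_4$, or $y_4\ge\frac32$ and $u_4\ge\frac12$. In every case the second equivalence holds. This proves~\eqref{eq:compare}.
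\end{proof}

By Lemma~\ref{lem:link}, $\pi$ is paired if and only if $\mathsf Q(\pi)$ is paired, and then $E(\pi)=\ind(\mathsf Q(\pi))$. Together with \eqref{eq:ZF} and~\eqref{eq:SW}, this gives the following.

\begin{corollary}\label{cor:theta}
We have $\Theta(Z_a)=\sum_{\mu\in\DP_a}R_\mu(t)\,Q_\mu$. In particular, $\Theta(Z_a)$ is a symmetric function.
\end{corollary}

\section{The Index at Roots of Unity}\label{sec:roots}

\subsection{Words of Even Length}

On words of even length, $E$ is the energy function of Nakayashiki and Yamada, in its cocharge normalization. Their theorem \cite[(1.1)]{NY} states that $Z_{2m}$ is a modified Hall--Littlewood function:
\[
Z_{2m}(X;t)=\sum_{\nu\vdash 2m}t^{m(m-1)}K_{\nu,(2^m)}(t^{-1})\,s_\nu(X).
\]
In particular it is symmetric. Its image under $\Theta$ is, up to normalization, a spin Hall--Littlewood function of \cite{WW2}.

Let $\zeta$ be a primitive $d$th root of unity, and write $m=kd+r$ with $0\le r<d$. The factorization theorem of Lascoux, Leclerc and Thibon \cite{LLT} gives
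\begin{equation}\label{eq:LLT}
Z_{2m}(X;\zeta)=Z_{2r}(X;\zeta)\,(p_d\circ h_2)^k,\qquad p_d\circ h_2=\tfrac12(p_d^2+p_{2d}).
\end{equation}
The change of normalization introduces no scalar, because both sides equal $1$ at $X=(1,0,0,\dots)$. Note that $\Theta(p_d\circ h_2)$ is $2p_d^2$ for odd $d$, and $0$ for even $d$.

\subsection{Words of Odd Length}

The function $Z_{2m+1}$ need not be symmetric. The next lemma shows the effect of doubling the first letter.

\begin{lemma}\label{lem:rotate}
In the variables $x_1,\dots,x_N$,
\[
Z_{2m+1}(x_1,\dots,x_N;t)=\sum_{k=1}^Nx_k\,Z_{2m}(x_k,x_{k+1},\dots,x_N,tx_1,\dots,tx_{k-1};t).
\]
\end{lemma}

\begin{proof}
We may assume $m\ge1$. Regard a weakly increasing pair as a multiset. Then
\begin{equation}\label{eq:min}
E(b,b')=\min_{1\le z\le N}\bigl(\#\{x\in b:x>z\}+\#\{x\in b':x<z\}\bigr).
\end{equation}
Indeed, let $b=(x,y)$ and $b'=(x',y')$. Taking $z=y$ shows that the minimum is at most $2$. It is $0$ exactly when $y\le x'$. It is $2$ if $x>x'$ and $y>y'$, and the converse follows by taking $z=x$ and $z=y$.

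Fix $k$. Let $E'$ be defined like $E$, but for the order $k<\dots<N<1<\dots<k-1$. Let $n(b)$ be the number of letters of $b$ that are less than $k$ in the usual order. For every $z$, changing the order adds $n(b)-n(b')$ to the quantity being minimized in~\eqref{eq:min}. So $E'(b,b')=E(b,b')+n(b)-n(b')$, and summation by parts gives
\[
\sum_{i=1}^{m-1}(m-i)E'(b_i,b_{i+1})+\sum_{i=1}^mn(b_i)=m\,n(b_1)+\sum_{i=1}^{m-1}(m-i)E(b_i,b_{i+1}).
\]
The left side is the exponent of $t$ attached to $b_1,\dots,b_m$ in the $k$th summand of the lemma. Since $n(b_1)=E((k,k),b_1)$, the right side is the value of $E$ on the word $k\,b_1\cdots b_m$.
\end{proof}

\begin{proposition}\label{prop:key}
Let $\zeta$ be a root of unity of order $d$, where $d$ divides $a$ if $a$ is odd, and $d$ divides $a/2$ if $a$ is even. Then
\[
\sum_{\mu\in\DP_a}R_\mu(\zeta)\,Q_\mu=2R_{(a)}(\zeta)\,p_d^{a/d}.
\]
If $d$ is even, both sides are zero.
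\end{proposition}

\begin{proof}
Throughout the proof, $t=\zeta$. By Corollary~\ref{cor:theta}, the left side is $\Theta(Z_a)$. Its value at $X=(1,0,0,\dots)$ is $2R_{(a)}(\zeta)$. It therefore suffices to show that $\Theta(Z_a)$ is a scalar multiple of $p_d^{a/d}$, and is zero for even $d$. For even $a$ this is immediate from~\eqref{eq:LLT}.

Let $a=2m+1$. Then $m=kd+(d-1)/2$ with $k=(a/d-1)/2$. The function $p_d\circ h_2$ is unchanged when some of the variables are multiplied by $\zeta$. So Lemma~\ref{lem:rotate} and~\eqref{eq:LLT} give $Z_a=Z_d\,(p_d\circ h_2)^k$, and hence
\[
\Theta(Z_a)=\Theta(Z_d)\,(2p_d^2)^k .
\]
It remains to prove that $\Theta(Z_d)$ is a multiple of $p_d$. We use a rotation argument in the spirit of Klyachko~\cite{Klyachko}.

Let $A$ and $B$ be ordered sets of variables, and let $(A,B)$ denote their concatenation. We claim that
\begin{equation}\label{eq:twist}
Z_d(A,B)=Z_d(B,\zeta A).
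\end{equation}
Expand both sides by Lemma~\ref{lem:rotate}, recalling that $Z_{d-1}$ is symmetric and homogeneous of degree $d-1$. A variable of $B$ gives the same summand on both sides. For a variable of $A$, the summand on the right is $\zeta\cdot\zeta^{d-1}=1$ times the summand on the left. This proves~\eqref{eq:twist}.

The coproduct of quasisymmetric functions is $f\mapsto f(A,B)$, and $\Theta$ is a graded coalgebra map. So $f=\Theta(Z_d)$ also satisfies $f(A,B)=f(B,\zeta A)$. But $f$ is symmetric by Corollary~\ref{cor:theta}, so $f(A,B)=f(\zeta A,B)$. Taking $A$ to be a single variable, we see that every exponent occurring in $f$ is divisible by $d$. A symmetric function of degree $d$ with this property is a multiple of $p_d$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

A multiset of roots of unity is determined by its power sums. So it suffices to show that, for every integer $r$,
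\begin{equation}\label{eq:goal}
\tr(\sigma_\alpha^r,W_\lambda)=\bigl(1+(-1)^r\bigr)^\delta\sum_{\bT}2^{w(\bT)}\xi(\bT)^r .
\end{equation}
If $e>0$ and $r$ is odd, then $\sigma_\alpha^r$ has a cycle of even length, and both sides vanish. So assume that $e=0$ or that $r$ is even.

Put $\zeta_j=\exp(2\pi\ii r/\alpha_j)$. Proposition~\ref{prop:key} applies to each pair $(\alpha_j,\zeta_j)$. If $\zeta_j$ has order $d$, then the $j$th cycle of $\sigma_\alpha$ splits into $\alpha_j/d$ cycles of length $d$ in $\sigma_\alpha^r$. Let $\rho$ be the cycle type of $\sigma_\alpha^r$. Multiplying the $l$ identities, we obtain
\begin{equation}\label{eq:product}
\prod_j\Bigl(\sum_{\mu\in\DP_{\alpha_j}}R_\mu(\zeta_j)Q_\mu\Bigr)=2^l\,p_\rho\prod_jR_{(\alpha_j)}(\zeta_j).
\end{equation}
By the shifted Littlewood--Richardson rule, the coefficient of $P_\lambda$ on the left is
\[
\sum_{\mu^1,\dots,\mu^l}2^{\sum_j\ell(\mu^j)}f^\lambda_{\mu^1,\dots,\mu^l}\prod_jR_{\mu^j}(\zeta_j)
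=\xi_\alpha^{-r}\sum_{\bT}2^{L(\bT)}\xi(\bT)^r .
\]
If $\rho\notin\OP_n$, then some $\zeta_j$ has even order, so both sides of~\eqref{eq:product} are zero. The two sides of~\eqref{eq:goal} are then zero as well. If $\rho\in\OP_n$, comparing coefficients of $P_\lambda$ gives
\[
\sum_{\bT}2^{L(\bT)}\xi(\bT)^r=2^l\,X^\lambda_\rho\,\xi_\alpha^r\prod_jR_{(\alpha_j)}(\zeta_j).
\]
Combining this with~\eqref{eq:schur} and Lemma~\ref{lem:basic}, we get
\[
\tr(\sigma_\alpha^r,W_\lambda)=2^{\lceil(n-\ell(\lambda))/2\rceil-K-l-\delta}\bigl(1+(-1)^r\bigr)^\delta\sum_{\bT}2^{L(\bT)}\xi(\bT)^r .
\]
Since $K=(n-l-e)/2$, we have $\lceil(n-\ell(\lambda))/2\rceil-K-l=\lceil(e-l-\ell(\lambda))/2\rceil$. This proves~\eqref{eq:goal}. \qed

\section{Proof of Theorem~\ref{thm:halves}}\label{sec:halves}

Put $k=\lcm(\alpha)$. If $r$ is coprime to $k$, then $\sigma_\alpha^r$ has cycle type $\alpha$. Otherwise its cycle type has a repeated part. So for $\alpha\ne\lambda$, the function $\Delta_\lambda$ vanishes on all powers of $\sigma_\alpha$. This proves (1).

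Let $\alpha=\lambda$. By Theorem~\ref{thm:main}, the product of the two polynomials proposed in (2) is the characteristic polynomial on $W_\lambda$. Let $\Phi(r)$ be the difference between the $r$th power sums of their roots. It suffices to show that, for one labelling of $V_\lambda^\pm$, we have $\Phi(r)=\Delta_\lambda(\sigma_\lambda^r)$ for all $r$.

Only the special $\alpha$-tableaux contribute to $\Phi(r)$. By~\eqref{eq:row} and the sentence containing it,
\[
\Phi(r)=C_r\,\xi_\lambda^r\prod_j\prod_{s=1}^{\kappa_j}\bigl(1-\exp(2\pi\ii rs/\lambda_j)\bigr),
\]
where $C_r=1$ if $e=0$, and $C_r=2^{\lceil e/2\rceil-1}(1-(-1)^r)$ if $e>0$.

Suppose that a prime $p$ divides both $r$ and some $\lambda_j$. If $p=2$, then $C_r=0$. If $p$ is odd, then $s=\lambda_j/p$ is at most $\kappa_j$, and the corresponding factor is zero. Thus $\Phi(r)=0=\Delta_\lambda(\sigma_\lambda^r)$ whenever $r$ is not coprime to $k$.

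Next take $r=1$. The product $\prod_{s=1}^{\kappa_j}2\sin(\pi s/\lambda_j)$ equals $\sqrt{\lambda_j}$ for odd $\lambda_j$, and $\sqrt{\lambda_j/2}$ for even $\lambda_j$. Hence
\[
\Phi(1)=2^{\lceil e/2\rceil}\,\ii^{e(e+1)/2}(-\ii)^K\,2^{-e/2}\sqrt{\lambda_1\lambda_2\cdots}
=\pm\ii^{\lceil(n-l)/2\rceil}\,2^{\lceil e/2\rceil-e/2}\sqrt{\lambda_1\lambda_2\cdots}\,.
\]
Since $e\equiv n-l\pmod2$, this agrees with~\eqref{eq:delta} up to sign. Choose the labelling so that $\Phi(1)=\Delta_\lambda(\sigma_\lambda)$.

All roots of the two polynomials are eigenvalues of $\sigma_\lambda$, so their $k$th power is the scalar $\sigma_\lambda^k=\pm1$. If $r$ is coprime to $2k$, apply the automorphism of $\mathbb Q(\exp(\pi\ii/k))$ that raises roots of unity to the power $r$. It gives $\Phi(r)=\Delta_\lambda(\sigma_\lambda^r)$. Finally, if $r$ is even and coprime to $k$, then $r+k$ is coprime to $2k$. Replacing $r$ by $r+k$ multiplies both sides by $\sigma_\lambda^k$, so the equality holds in this case too. \qed

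\section{Spin Coinvariants}\label{sec:coinv}

In this section we prove Theorem~\ref{thm:coinv}. The operators $D_r$ are $\C[x_1,\dots,x_n]$-linear and satisfy
\begin{equation}\label{eq:dirac}
D_rD_s+D_sD_r=2p_{r+s},\qquad gD_rg^{-1}=\sgn(g)D_r\quad(g\in\tilde S_n).
\end{equation}
So each $M_i=M/(\theta_1M+\dots+\theta_iM)$ is a graded $\tilde S_n$-module, and $M_n=N_n$.

\begin{lemma}\label{lem:regular}
For $1\le i\le n$, the operator $\theta_i$ induces an injective endomorphism of $M_{i-1}$. The module $M_i$ is annihilated by $p_1,\dots,p_i$, and is free of finite rank over $\C[p_{i+1},\dots,p_n]$.
\end{lemma}

\begin{proof}
The module $M_0=M$ is free of finite rank over $\C[p_1,\dots,p_n]$. Suppose that the last assertion holds for $i-1$.

If $i$ is odd, then $\theta_i=p_i$ and the lemma is clear. Let $i=2r$. For $s<r$, \eqref{eq:dirac} gives $D_rD_sM\subseteq D_sM+p_{r+s}M$, and $p_{r+s}$ annihilates $M_{i-1}$ because $r+s<i$. So $D_r$ induces an endomorphism of $M_{i-1}$. Its square is $p_i$. It is therefore injective, and its cokernel $M_i$ is annihilated by $p_i$.

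We finish with the standard argument for matrix factorizations \cite{Eisenbud}. The module $M_i$ has projective dimension at most $1$ over $\C[p_i,\dots,p_n]$, and hence depth at least $n-i$. It is a finitely generated graded module over $\C[p_{i+1},\dots,p_n]$, so it is free over this ring by the Auslander--Buchsbaum formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:coinv}]
Let $g$ have cycle type $\rho$. By Lemma~\ref{lem:regular} and~\eqref{eq:dirac}, passing from $M_{i-1}$ to $M_i$ multiplies the graded trace of $g$ by $1\mp q^{d_i}$, with the minus sign when $g$ is even. As $\tr(g,U)=0$ for odd $g$, the graded trace of $g$ on $N_n$ is
\[
\tr(g,U)\,\frac{\prod_i(1-q^{d_i})}{\prod_j(1-q^{\rho_j})}.
\]
At $q=1$ this vanishes unless $\rho=(1^n)$, and at $g=1$ it equals $2^{\lfloor n/2\rfloor}\prod_id_i=n!$. So $N_n$ affords the regular spin representation.

Let $\phi$ be the character of $V$. Taking inner products gives
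\begin{equation}\label{eq:F}
F_\lambda(q)=\sum_{\rho\in\OP_n}z_\rho^{-1}\,\phi(\sigma_\rho)\tr(\sigma_\rho,U)\,\frac{\prod_i(1-q^{d_i})}{\prod_j(1-q^{\rho_j})}.
\end{equation}
By~\eqref{eq:schur}, $\phi(\sigma_\rho)=2^{\lfloor(\ell(\rho)-\ell(\lambda))/2\rfloor}X_\rho^\lambda$. Since $\ell(\rho)\equiv n\pmod2$, it follows that
\[
F_\lambda(q)=2^{\lfloor(n-\ell(\lambda))/2\rfloor-\lceil n/2\rceil}\,Q_\lambda(1,q,q^2,\dots)\prod_i(1-q^{d_i}).
\]
Now (1) follows from the hook formula for $Q_\lambda(1,q,q^2,\dots)$ \cite[Theorem B]{WW1}.

For (2), let $g=\sigma_{(n)}^r$, and let $\zeta=\exp(2\pi\ii r/n)$ have order $d$. Assume that $r$ is even if $n$ is even. For the other $r$, the trace on $V\oplus(\sgn\otimes V)$ and the corresponding power sum are both zero. We must show that $F_\lambda(\zeta)=\xi_{(n)}^r\phi(g)$.

Suppose that $d$ is even. Then $2d\le n$, so the numerator in~\eqref{eq:F} contains the factor $1-q^d$, while no denominator vanishes at $\zeta$. Thus $F_\lambda(\zeta)=0$. Also $\phi(g)=0$, since $g$ has at least two cycles of length $d$.

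Suppose that $d$ is odd. We have
\[
\prod_i(1-q^{d_i})=\prod_{i\le n}(1-q^i)\Big/\prod_{s\le n/2}(1+q^s).
\]
At $q=\zeta$, the polynomial $\prod_{i\le n}(1-q^i)/\prod_j(1-q^{\rho_j})$ equals $z_\rho$ for $\rho=(d^{n/d})$, and $0$ for all other $\rho$. Therefore
\[
F_\lambda(\zeta)=\phi(g)\tr(g,U)\Big/\prod_{s\le n/2}(1+\zeta^s).
\]
By Lemma~\ref{lem:basic}, $\tr(g,U)=\xi_{(n)}^r\prod_{s\le n/2}(1+\zeta^s)$. This completes the proof.
\end{proof}

\section{Concluding Remarks}\label{sec:concl}

Problem 3 of \cite{PVS} asks for a spin analogue of Swanson's theorem \cite{Swanson} that the eigenvalues of an $n$-cycle are nearly equidistributed. It also asks whether every eigenvalue of an element $g$ of large order has multiplicity at least $\lfloor\dim V/o(g)\rfloor$, where $o(g)$ is the order of $g$ modulo the center. The analogue holds, with no restriction on $\lambda$. The second question has a negative answer.

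\begin{proposition}
Let $g\in\tilde S_n$ have cycle type $(n)$, and let $V$ be an irreducible spin representation. The multiplicity $m$ of any root of $x^n-g^n$ as an eigenvalue of $g$ on $V$ satisfies
\[
\Bigl|\frac m{\dim V}-\frac1n\Bigr|<2^{\sqrt{n/2}-n/3}.
\]
If $n\equiv3\pmod6$ and $n\ge39$, then some eigenvalue of $g$ on $U$ has multiplicity less than $\lfloor\dim U/n\rfloor$.
\end{proposition}

\begin{proof}
Let $V$ have label $\lambda$ and character $\phi$. For the first statement, it suffices to bound $|\phi(g^r)|/\phi(1)$ by $2^{\sqrt{n/2}-n/3}$ for $0<r<n$. Let $\rho=(d^{n/d})$ be the cycle type of $g^r$.

If $d$ is even, the ratio is zero unless $\lambda=\rho=(n)$. In that case it is $2^{1-n/2}\sqrt{n/2}$, which satisfies the bound. If $d$ is odd, the ratio is $2^{-(n-n/d)/2}|X^\lambda_\rho|/X^\lambda_{(1^n)}$. By Morris' rule \cite[III.8, Example 11]{Mac}, $p_dP_\mu$ is a sum of terms $\pm P_\nu$ and $\pm2P_\nu$ with distinct $\nu\supset\mu$, and the coefficient $\pm2$ occurs only when $\ell(\nu)=\ell(\mu)+2$. Distinct chains of shapes refine to distinct standard tableaux, so $|X^\lambda_\rho|\le2^{\ell(\lambda)/2}X^\lambda_{(1^n)}$. The bound follows because $d\ge3$ and $\ell(\lambda)<\sqrt{2n}$.

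For the second statement, note that all $n$ roots occur, by the first. If each occurred at least $\lfloor\dim U/n\rfloor$ times, we would have $|\tr(g^r,U)|<n$ for $0<r<n$. But $|\tr(g^{n/3},U)|=2^{(n-3)/6}\ge n$.
\end{proof}

Let $u_n$ and $v_n$ be the numbers of conjugacy classes of $\tilde S_n$ whose elements have order $\lcm(\alpha)$ and $2\lcm(\alpha)$, where $\alpha$ is the cycle type. Problem 4 of \cite{PVS} asks whether $v_n/u_n$ tends to $\frac12$. In fact it tends to $0$. If $8$ divides $k=\lcm(\alpha)$, then each $(k/\alpha_j)\kappa_j(\kappa_j+1)/2$ is even, so $\sigma_\alpha^k=\xi_\alpha^k=1$. The proportion of partitions of $n$ with no part divisible by $8$ tends to $0$, and the claim follows. This confirms the conjecture $u_n>v_n$ of \cite{PVS} for large $n$. We do not obtain the conjectured threshold $n\ge30$.

For odd $n$, Theorems~\ref{thm:main} and~\ref{thm:coinv} show that the index describes the degrees in $N_n$ modulo $n$, up to a shift. It does not give the degrees themselves, whereas the major index does so for the ordinary coinvariant algebra. We leave this refinement open.

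\begin{problem}
Find a statistic on shifted tableaux whose generating function is the polynomial $F_\lambda(q)$ of Theorem~\ref{thm:coinv}.
\end{problem}

\end{document}
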